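\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\left[\!\left[#1\right]\!\right]}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\title{Stability of Bishop's inequality under $L^1$ Ricci curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bishop's inequality bounds the volume of a closed manifold with $\Ric\ge n-1$ by the volume of $S^n$.
It is stable under curvature errors which are small in $L^p$ for $p>\frac n2$, and unstable for $p<\frac n2$.
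We prove that if the error is small in $L^1$, the inequality almost holds on each component of the complement of a bad set of small volume and small boundary area.
No other geometric assumption is made, and $L^1$ cannot be replaced by weak $L^1$.
\end{abstract}

\maketitle

\section{Introduction}

A classical problem in comparison geometry is to decide how far a lower Ricci curvature bound can be relaxed to an integral one.
The known answers are of two kinds.
In the first, the error is small in $L^p$ for some $p>\frac n2$ \cite{Gallot, PW, PS, Aubry}, or in a Kato or spectral sense \cite{Carron, AX}.
In the second, it is only small in $L^1$, but a pointwise lower bound on the Ricci curvature is assumed as well \cite{Sprouse, TW}.
For Bishop's inequality $|M^n|\le |S^n|$, E.~Aubry \cite{Aubry} proved stability for $p>\frac n2$ and showed that this range is optimal when $n\ge3$.
For $p<\frac n2$ the obstruction is easy to see: any number of unit spheres can be joined by thin necks at an arbitrarily small cost in $L^p$.
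This leaves the question whether such bottlenecks are the only obstruction.
We show that they are, all the way down to $p=1$.

Let $(M^n,g)$, $n\ge2$, be a smooth closed connected Riemannian manifold, and let $\rho(x)$ be the smallest eigenvalue of its Ricci tensor at $x$.
We measure the failure of $\Ric\ge (n-1)g$ by
\begin{equation}
\mathcal D(M)=\frac1{|M|}\int_M (n-1-\rho)_+\,dV,
\end{equation}
where $x_\pm=\max\{\pm x,0\}$.

\begin{theorem}\label{thm:bishop}
For every $\varepsilon>0$ there is $\delta=\delta(n,\varepsilon)>0$ with the following property.
If $\mathcal D(M)\le\delta$, then $M$ is the disjoint union of smooth sets $\mathcal G$ and $\mathcal B$ such that every connected component $U$ of the good set $\mathcal G$ satisfies
\begin{equation}
|U|\le |S^n|+\varepsilon,
\end{equation}
and the bad set $\mathcal B$ satisfies
\begin{equation}
|\mathcal B|+|\partial\mathcal B|\le\varepsilon|M|.
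\end{equation}
\end{theorem}

Stability modulo a set of small boundary area was proposed for the positive mass theorem by G.~Huisken and T.~Ilmanen \cite{HI}, and established in dimension $3$ by C.~Dong and A.~Song \cite{DS}.
As in \cite{DS}, and in the work of S.~Hirsch and Y.~Zhang on Llarull's theorem \cite{HZ}, the hypersurface $\partial\mathcal B$ will be a level set of an almost constant function, selected by the coarea formula.
Our main task is to construct this function.

\begin{remark}
We assume no bound on the volume, diameter, Sobolev constant, topology, or pointwise curvature of $M$.
The $L^1$ norm is the endpoint: by Proposition \ref{prop:example}, the theorem is false for weak $L^1$, and hence for $L^p$ with $p<1$.
\end{remark}

Myers' theorem has a counterpart as well. It says that sets which are too far apart are separated by a bottleneck.

\begin{theorem}\label{thm:myers}
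For every $\varepsilon>0$ there is $\delta=\delta(n,\varepsilon)>0$ such that if $\mathcal D(M)\le\delta$, and $A,B\subset M$ are measurable sets with $\operatorname{dist}(A,B)\ge\pi+\varepsilon$, then there is a smooth open set $\Omega$ with
\begin{equation}
|\partial\Omega|+|A\setminus\Omega|+|B\cap\Omega|\le\varepsilon|M|.
\end{equation}
\end{theorem}

\subsection{Bounding the total volume}

Bottlenecks are detected by the spectrum. This leads to a form of Theorem \ref{thm:bishop} in which nothing is removed.

\begin{theorem}\label{thm:spectral}
For every $\varepsilon>0$ there is $\delta=\delta(n,\varepsilon)>0$ such that if $\mathcal D(M)\le\delta$, then $-\Delta$ has at least $|M|/(|S^n|+\varepsilon)$ eigenvalues in $[0,\varepsilon]$, counted with multiplicity.
In particular, if the first positive eigenvalue exceeds $\varepsilon$, then $|M|\le|S^n|+\varepsilon$.
\end{theorem}

An $L^1$ bound gives no control over geodesic balls, since thin necks create shortcuts.
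We therefore work with the heat kernel $p_t(x,y)$, and show that it is essentially at least as concentrated as the Euclidean kernel $e_t(z)=(4\pi t)^{-n/2}e^{-|z|^2/4t}$.

\begin{theorem}\label{thm:heat}
For every $\varepsilon>0$ there is $\delta=\delta(n,\varepsilon)>0$ with the following property.
Suppose that $t>0$ and $t\int_M\rho_-\,dV\le\delta|M|$.
Then for all $x$ outside a set of volume at most $\varepsilon|M|$, and all $s>0$,
\begin{equation}
\int_{\{p_t(x,\cdot)<s\}}p_t(x,y)\,dV(y)\le\int_{\{e_t<s\}}e_t(z)\,dz+\varepsilon .
\end{equation}
\end{theorem}

When $\Ric\ge0$, this is a consequence of the inequality of P.~Li and S.-T.~Yau \cite{LY}, which has been extended to $p>\frac n2$ and to Kato bounds in \cite{ZZ, Carron}.
In our setting it fails pointwise, but we show that it holds on average at time $t$, up to a positive power of $t|M|^{-1}\int_M\rho_-\,dV$.
These errors can be summed over all dyadic scales.
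Applying the result to the cone over $M$ gives the sharp constant $|S^n|$.


\section{Integral Ricci curvature and the heat flow}\label{S:heat}

In this section we prove a Li--Yau inequality with a linear error term, and we explain why the $L^1$ norm cannot be weakened.

\subsection{Notation and preliminaries}

We write $dm=dV/|M|$. All norms $\|\cdot\|_p$ and inner products $(\cdot,\cdot)$ are taken with respect to $m$.
Unless stated otherwise, $C$ denotes a constant depending only on $n$.

Fix $\kappa>\int_M\rho_-\,dm$ and a smooth function $W\ge0$ with
\begin{equation}
\Ric+Wg\ge0\qquad\text{and}\qquad\int_MW\,dm\le\kappa .
\end{equation}
Let $H=dd^*+d^*d=\nabla^*\nabla+\Ric$ be the Hodge Laplacian on $1$-forms, and set $P_t=e^{t\Delta}$ and $Q_t=e^{-t(H+W)}$.
On every closed manifold,
\begin{equation}\label{semigroup}
\|dP_tf\|_2\le t^{-1/2}\|f\|_2,\qquad \|P_tf-f\|_2\le t^{1/2}\|df\|_2,\qquad \|\Delta P_tf\|_4\le Ct^{-1}\|f\|_4 .
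\end{equation}
The first two bounds come from the spectral theorem.
The third follows from Cauchy's formula, since a symmetric Markov semigroup extends to a holomorphic family of contractions of $L^4$ on the sector $|\arg t|<\frac\pi4$, see \cite[Chapter III]{Stein}.

We also need the Marcinkiewicz--Zygmund inequality \cite[Section 5.5]{Grafakos}.
If $T$ is a bounded linear map from $L^4$ to $L^2$ functions or forms, and $f_\ell$ are bounded functions depending measurably on a parameter $\ell$ with $\int f_\ell^2\,d\nu(\ell)\le1$ on $M$, then
\begin{equation}\label{MZ}
\int\|Tf_\ell\|_2^2\,d\nu(\ell)\le \sqrt3\,\|T\|^2 .
\end{equation}
For finitely many functions, this is seen by applying $T$ to $\sum\pm f_\ell$ and averaging over the signs. The general case follows by expanding in an orthonormal basis of $L^2(\nu)$.

\subsection{A Li--Yau inequality with an error term}

Since $W$ is only small in $L^1$, it can only be tested against bounded forms.
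The next lemma provides enough of them.

\begin{lemma}\label{lem:truncate}
Let $\kappa\le1$, and let $f$ be smooth with $\|f-\Delta f\|_4\le1$.
Then there is a smooth $1$-form $\alpha$ with
\begin{equation}\label{truncate}
\|\alpha-df\|_2+\|d\alpha\|_2+\|d^*(\alpha-df)\|_2+\|\sqrt W\alpha\|_2\le C\kappa^{1/8}.
\end{equation}
\end{lemma}

\begin{proof}
Put $F=f-\Delta f$.
We first assume $|F|\le1$ and prove \eqref{truncate} with right hand side $C/L$, where $L=\kappa^{-1/4}$.

Choose a smooth function $b:[0,\infty)\to[0,2L)$ with $b'>0$ and $b(s)=s$ for $s\le L$.
By Proposition \ref{prop:pde}, there is a smooth function $u$ with $|u|\le1$ such that $X=b(|\nabla u|)\nabla u/|\nabla u|$ satisfies $\dv X=u-F$.
In particular, $|\dv X|\le2$.
Let $\psi=\min\{|\nabla u|^2,L^2\}$. Then
\begin{equation}\label{energy}
\int_M\psi\,dm\le\int_M\langle X,\nabla u\rangle\,dm=\int_M(F-u)u\,dm\le1 .
\end{equation}
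Formula \eqref{bochner} gives
\begin{equation}
\dv\big(\nabla_XX-(\dv X)X\big)=\tr(\nabla X\circ\nabla X)-(\dv X)^2+\Ric(X,X).
\end{equation}
The trace is nonnegative everywhere.
On $\{|\nabla u|<L\}$ it equals $|\nabla^2u|^2$, and there $\nabla_XX=\frac12\nabla\psi$.
Elsewhere $\nabla\psi=0$ almost everywhere.
We multiply by $\psi$, integrate by parts, and use
$-\frac12|\nabla\psi|^2+(\dv X)\langle\nabla\psi,\nabla u\rangle\le\frac12\psi(\dv X)^2$ to obtain
\begin{equation}\label{hessian}
\int_{\{|\nabla u|<L\}}|\nabla u|^2|\nabla^2u|^2\,dm\le\frac32\int_M\psi(\dv X)^2\,dm+4L^4\kappa\le10 .
\end{equation}

Let $\chi=\chi_0(|\nabla u|^2/L^2)$, where $\chi_0$ is a fixed cutoff which is $1$ on $[0,\frac14]$ and $0$ on $[\frac34,\infty)$.
By \eqref{energy} and \eqref{hessian}, $\|1-\chi\|_2\le C/L$ and $\|d\chi\|_2\le C/L^2$.
Set $\alpha=\chi\,du$, so that $|\alpha|\le L$.
Since $d\alpha=d\chi\wedge du$ and $-d^*\alpha=\chi(u-F)+\langle d\chi,du\rangle$, we have
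\begin{equation}
\|d\alpha\|_2+\|d^*\alpha+u-F\|_2+\|\sqrt W\alpha\|_2\le C/L .
\end{equation}
Hence the function $v=\chi u-f$ satisfies
\begin{equation}
\|v+d^*(\alpha-df)\|_2\le C/L\qquad\text{and}\qquad\|dv-(\alpha-df)\|_2=\|u\,d\chi\|_2\le C/L .
\end{equation}
Pairing $v+d^*(\alpha-df)$ with $v$ yields $\|v\|_2+\|dv\|_2\le C/L$.
This bounds the two remaining terms of \eqref{truncate}.

In general, let $K=\kappa^{-1/8}$ and write $F=F_1+F_2$ with smooth functions such that $|F_1|\le2K$ and $|F_2|\le|F|\mathbf 1_{\{|F|>K\}}$.
Then $\|F_2\|_2\le1/K$.
Put $f_i=(1-\Delta)^{-1}F_i$.
We have $\|df_2\|_2+\|\Delta f_2\|_2\le2/K$, and the first part applies to $f_1/2K$.
The total error is at most $C(K\kappa^{1/4}+1/K)\le C\kappa^{1/8}$.
\end{proof}

We introduce the linear operators
\begin{equation}
\Gamma_tf=\int_0^tQ_{t-s}\,dP_sf\,ds,\qquad E_tf=\Gamma_tf-t\,dP_tf,\qquad Z_tf=-2\int_0^tP_{t-s}\,d^*E_sf\,ds .
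\end{equation}
If $W=0$, then $E_t$ and $Z_t$ vanish.

\begin{proposition}\label{prop:commute}
If $\kappa t\le1$, then
\begin{equation}
\|E_tf\|_2\le C\sqrt t\,(\kappa t)^{1/40}\|f\|_4\qquad\text{and}\qquad\|Z_tf\|_2\le Ct\,(\kappa t)^{1/40}\|f\|_4 .
\end{equation}
\end{proposition}

\begin{proof}
The second bound follows from the first, because $P_{t-s}d^*$ has norm at most $(t-s)^{-1/2}$ on $L^2$.
For the first, we rescale so that $t=1$ and $\|f\|_4=1$.
Let $\eta$ be a $1$-form with $\|\eta\|_2=1$, and put $\xi_s=dP_sf$ and $\eta_s=Q_{1-s}\eta$. Then
\begin{equation}\label{duality}
(E_1f,\eta)=\int_0^1\big[(\xi_s,\eta_s)-(\xi_1,\eta)\big]\,ds\qquad\text{and}\qquad\frac d{ds}(\xi_s,\eta_s)=(W\xi_s,\eta_s).
\end{equation}

Let $0<\tau\le\frac14$.
For $s\in[\tau,1]$, Lemma \ref{lem:truncate} and \eqref{semigroup} give a form $\alpha_s$ which approximates $\xi_s$ in the sense of \eqref{truncate} with error $C\kappa^{1/8}/\tau$.
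For $s\le1-\tau$, the spectral theorem bounds both $\|(H+W)\eta_s\|_2$ and $\|d\eta_s\|_2^2+\|d^*\eta_s\|_2^2+\|\sqrt W\eta_s\|_2^2$ by $1/\tau$.
We write
\begin{equation}
(W\xi_s,\eta_s)=\big(\xi_s-\alpha_s,(H+W)\eta_s\big)-(\xi_s-\alpha_s,H\eta_s)+(W\alpha_s,\eta_s)
\end{equation}
and integrate the middle term by parts.
This shows $|(W\xi_s,\eta_s)|\le C\kappa^{1/8}\tau^{-2}$ on $[\tau,1-\tau]$.

Next, $\|\xi_{1-\tau}-\xi_1\|_2\le C\tau$.
At $s=1$ the approximation error is $C\kappa^{1/8}$, so
\begin{equation}
\|Q_\tau\xi_1-\xi_1\|_2\le2\|\xi_1-\alpha_1\|_2+\sqrt\tau\,\big((H+W)\alpha_1,\alpha_1\big)^{1/2}\le C(\kappa^{1/8}+\sqrt\tau).
\end{equation}
Thus the integrand in \eqref{duality} is bounded by $C(\kappa^{1/8}\tau^{-2}+\sqrt\tau)$ on $[\tau,1-\tau]$.
Since $\|\xi_s\|_2\le s^{-1/2}$, the rest of $[0,1]$ contributes at most $C\sqrt\tau$.
We conclude by taking $\tau=\frac14\kappa^{1/20}$.
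\end{proof}

The form $\Gamma_tf/t$ is the analytic counterpart of Bismut's expression for $dP_tf$ \cite{Bismut}.
It satisfies a Li--Yau inequality without any loss.

\begin{proposition}\label{prop:LY}
Let $q\ge0$ be bounded and not almost everywhere zero, let $\kappa t\le 1$, and put $w=P_tq$. Then, almost everywhere,
\begin{equation}\label{LY}
\frac{|\Gamma_tq|^2}{w}\le\frac n2tw+t^2\Delta w+Z_tq .
\end{equation}
\end{proposition}

\begin{proof}
By approximation in $L^4$, we may assume that $q$ is smooth and positive.
The form $\gamma=\Gamma_tq$ vanishes at $t=0$ and solves $\partial_t\gamma+\nabla^*\nabla\gamma=dw-(\Ric+W)\gamma$.
With $v=\gamma/w$, we compute
\begin{equation}
\begin{split}
(\partial_t-\Delta)\frac{|\gamma|^2}w&=-2w|\nabla v|^2-2w(\Ric+Wg)(v,v)+2\langle v,dw\rangle\\
&\le-\frac2nw(\dv v)^2-2w\dv v+2\dv\gamma\\
&\le\frac n2w+2t\Delta w-2d^*E_tq .
\end{split}
\end{equation}
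Duhamel's formula now gives \eqref{LY}.
\end{proof}

\subsection{Comparison between $L^1$ and weak $L^1$}

The following example smooths the double cover of $S^n$ branched along a great $S^{n-2}$.

\begin{proposition}\label{prop:example}
There are metrics $g_s$ on $S^n$ with $g_0\le g_s\le4g_0$, where $g_0$ is the round metric, such that $|S^n|_{g_s}\to2|S^n|$ and $(n-1-\rho_{g_s})_+\to0$ in weak $L^1$ as $s\to0$.
\end{proposition}

\begin{proof}
Let $r$ be the distance to a great $S^{n-2}$, and set
\begin{equation}
g_s=dr^2+\psi(r)^2\sin^2r\,d\phi^2+\cos^2r\,g_{S^{n-2}},\qquad\psi(r)=\psi_0\Big(\frac{\log r}{\log s}\Big),
\end{equation}
where $\psi_0:\R\to[1,2]$ is smooth, equal to $2$ on $(-\infty,1]$, and equal to $1$ on $[2,\infty)$.
The metric is smooth, and it has constant curvature $1$ outside $\{s^2\le r\le s\}$.
On this set, the Ricci eigenvalues differ from $n-1$ by at most $C(|\psi''|+|\psi'|/r)\le Cr^{-2}/|\log s|$.
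Finally, $r^{-2}$ belongs to weak $L^1$.
\end{proof}

These metrics have a uniform spectral gap and satisfy a uniform isoperimetric inequality.
Hence they violate the conclusions of Theorem \ref{thm:bishop} and Theorem \ref{thm:spectral}.


\section{Proof of Theorem \ref{thm:heat}}\label{S:scales}

A single heat kernel may be concentrated where $W$ is large.
For this reason we treat all of them at once.

\begin{definition}
A family consists of a $\sigma$-finite measure space $(\mathcal L,\nu)$ and jointly measurable functions $q_\ell\ge0$ on $M$, $\ell\in\mathcal L$, with $\int q_\ell\,d\nu(\ell)\le1$ at every point of $M$.
We write
\begin{equation}
\av{F}=\int_{\mathcal L}\int_MF_\ell\,dm\,d\nu(\ell)\qquad\text{and}\qquad I_q=\int_{\mathcal L}|d\sqrt{q_\ell}|^2\,d\nu(\ell).
\end{equation}
\end{definition}

Whenever $I_q$ appears, it is understood that $\sqrt{q_\ell}\in W^{1,2}$ for almost every $\ell$.
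We usually suppress the index $\ell$, and we ignore indices with $q_\ell=0$.
The heat flow maps families to families.
The basic example is $p_t(x,\cdot)$, $x\in M$, with $d\nu=dV$.

\begin{lemma}\label{lem:step}
Let $q$ be a family with $q_\ell\le A_\ell$ for measurable constants $A_\ell>0$.
Let $\kappa t\le1$, $\Lambda\ge1$, $w=P_tq$, and $S=\{w\ge A/\Lambda\}$. Then
\begin{align}
\int_M\Big(\int_{\mathcal L}\mathbf 1_S\frac{|dw|^2}w\,d\nu-\frac nt\Big)_+dm&\le\frac{C\Lambda(\kappa t)^{1/40}}t,\label{fisher}\\
\av{\mathbf 1_S\Big(\frac{|dw|^2}w-\Delta w-\frac n{2t}w\Big)_+}&\le\frac{C\Lambda(\kappa t)^{1/40}}t.\label{LYaverage}
\end{align}
\end{lemma}

\begin{proof}
Put $\sigma=(\kappa t)^{1/40}$.
Since $\int q^2/A\,d\nu\le1$, we obtain from \eqref{semigroup}, \eqref{MZ}, and Proposition \ref{prop:commute} that
\begin{equation}\label{three}
\av{|dw|^2/A}\le1/t,\qquad\av{|E_tq|^2/A}\le Ct\sigma^2,\qquad\av{|Z_tq|^2/A}\le Ct^2\sigma^2 .
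\end{equation}
The right hand side of \eqref{LY} is a linear operator in $q$.
By \eqref{LY} it preserves nonnegativity, and it maps $1$ to $nt/2$.
Therefore $\int|\Gamma_tq|^2/w\,d\nu\le nt/2$ almost everywhere.
Here one first integrates over a set of indices of finite measure on which $A$ is bounded, and then exhausts $\mathcal L$.
Now \eqref{fisher} follows from \eqref{three} and $t^2|dw|^2\le2|\Gamma_tq|^2+2|E_tq|^2$.

Similarly, $t^2|dw|^2\le|\Gamma_tq|^2+2t|dw||E_tq|$.
By \eqref{LY}, the integrand in \eqref{LYaverage} is at most
\begin{equation}
\frac{2\Lambda}t\,\frac{|dw||E_tq|}A+\mathbf 1_S\frac{|Z_tq|}{t^2}.
\end{equation}
We conclude with the Cauchy--Schwarz inequality, \eqref{three}, and $\av{A\mathbf 1_S}\le\Lambda\av w\le\Lambda$.
\end{proof}

A \emph{profile} is a smooth nondecreasing function $\varphi:\R\to[0,1]$ which is $0$ on $(-\infty,0]$ and $1$ on $[b,\infty)$ for some $b>0$.
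In estimates involving a profile, $C$ may depend on it.
For $w\ge0$ and $a>0$, let $\Phi(w,a)=w\,\varphi(\log(a/w))$, with $\Phi(0,a)=0$.
The integral of $\Phi(w,a)$ is a smoothed version of the mass of $w$ below the level $a$.
We have
\begin{equation}\label{Phi}
\begin{gathered}
w\mathbf 1_{\{w\le e^{-b}a\}}\le\Phi(w,a)\le\min\{w,a\},\qquad|a\,\partial_a\Phi|\le Cw,\\
|\Phi(w,a)-\Phi(w',a)|\le C\min\{|w-w'|,a\}.
\end{gathered}
\end{equation}
If $w>0$ solves the heat equation and $a(t)$ is a constant multiple of $t^{-n/2}$, an integration by parts gives
\begin{equation}
\frac d{dt}\int_M\Phi(w,a)\,dm=\int_M\varphi'\Big(\log\frac aw\Big)\Big(\frac{|dw|^2}w-\Delta w-\frac n{2t}w\Big)\,dm .
\end{equation}
The integrand vanishes unless $w\ge e^{-b}a$.
Suppose now that $q$ is a family with $q_\ell\le\Lambda a_\ell(t_2)$, where each $a_\ell(t)$ is a multiple of $t^{-n/2}$, $\Lambda\ge 1$, $0<t_1<t_2$, and $\kappa t_2\le1$.
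Integrating \eqref{LYaverage} in time, we find
\begin{equation}\label{monotone}
\int_{\mathcal L}\Big(\int_M\big[\Phi(P_{t_2}q,a(t_2))-\Phi(P_{t_1}q,a(t_1))\big]\,dm\Big)_+d\nu\le C\Lambda(\kappa t_2)^{1/40}.
\end{equation}

Since $M$ may be collapsed, we have no upper bound for the heat kernel.
To apply \eqref{monotone}, we cut a family into layers.
Fix $\beta\in C_c^\infty(-1,1)$ with $\sum_{k\in\Z}\beta(\cdot-k)^2=1$, and put
\begin{equation}
q^k=q\,\beta(\log q-k)^2,\qquad A^k=e^{k+1}.
\end{equation}
Then $q=\sum_kq^k$ and $q^k\le A^k$. The layers $q_\ell^k$ form a family indexed by $\mathcal L\times\Z$.
We also set
\begin{equation}
\theta(t)=(\kappa t)^{\frac1{40(2n+3)}}.
\end{equation}
If $\theta(t)\le\theta\le1$ and $\Lambda=\theta^{-2n-2}$, then $\Lambda(\kappa t)^{1/40}\le\theta$.
The next lemma says that layers do not spread out suddenly.

\begin{lemma}\label{lem:layers}
Let $\theta(t)\le\theta\le1$ and $\Lambda=\theta^{-2n-2}$.
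If $q$ is a family with $\int_MI_q\,dm\le D/(\theta^2t)$, then
\begin{equation}
\sum_k\av{\min\{P_tq^k,A^k/\Lambda\}}\le C(n,D)\,\theta .
\end{equation}
\end{lemma}

\begin{proof}
We let $C$ depend on $D$.
The layer $q^k$ vanishes outside $\Omega^k=\{|\log q-k|<1\}$, and each point lies in at most two of these sets. Thus
\begin{equation}
\sum_k\av{A^k\mathbf 1_{\Omega^k}}\le2e^2\qquad\text{and}\qquad\sum_k\av{|dq^k|^2/A^k}\le\frac C{\theta^2t}.
\end{equation}
Let $t_1=\theta^4t$.
Conservation of mass, the Cauchy--Schwarz inequality, and \eqref{semigroup} yield
\begin{equation}
\sum_k\av{|P_{t_1}q^k-q^k|}=2\sum_k\av{\mathbf 1_{\Omega^k}(q^k-P_{t_1}q^k)_+}\le C\theta .
\end{equation}
Fix a profile with $b=1$, and let $a^k(s)=e\theta A^k(t_1/s)^{n/2}$.
By \eqref{Phi},
\begin{equation}
\sum_k\av{\Phi(P_{t_1}q^k,a^k(t_1))}\le C\theta+\sum_k\av{e\theta A^k\mathbf 1_{\Omega^k}}\le C\theta .
\end{equation}
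Since $a^k(t)=e\theta^{2n+1}A^k\ge A^k/\Lambda$, we may apply \eqref{monotone} to the family of layers.
With $w^k=P_tq^k$, this gives $\sum_k\av{w^k\mathbf 1_{\{w^k\le\theta^{2n+1}A^k\}}}\le C\theta$.
At the remaining points we have $A^k/\Lambda\le\theta w^k$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:regular}
If $\kappa t\le1$, there is a family $q_x$, $x\in M$, with $d\nu=dV$ and $0\le q_x\le p_t(x,\cdot)$, such that
\begin{equation}\label{regular}
\av{p_t-q}\le C\theta(t)\qquad\text{and}\qquad\int_M\Big(I_q-\frac{C}t\Big)_+dm\le\frac{C\theta(t)}t.
\end{equation}
\end{proposition}

\begin{proof}
Suppose that at a time $s\le t/2$ we have a family $q\le p_s$ with $\int_MI_q\,dm\le D/s$.
Let $\Lambda=\theta(s)^{-2n-2}$ and $w^k=P_sq^k$, and define
\begin{equation}
\tilde q=\sum_kw^k\,\chi(\Lambda w^k/A^k)^2,
\end{equation}
where $\chi$ is a fixed cutoff which is $0$ on $[0,1]$ and $1$ on $[2,\infty)$.
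Then $\tilde q\le P_sq\le p_{2s}$, and Lemma \ref{lem:layers} gives
\begin{equation}\label{loss}
\av{p_{2s}-\tilde q}\le\av{p_s-q}+C(n,D)\,\theta(s).
\end{equation}
Moreover,
\begin{equation}
|d\sqrt{\tilde q}|^2\le C\sum_k\mathbf 1_{\{w^k\ge A^k/\Lambda\}}\frac{|dw^k|^2}{w^k}.
\end{equation}
By \eqref{fisher}, $\tilde q$ satisfies the second inequality in \eqref{regular} at time $2s$, with constants which do not depend on $D$.
In particular, we can fix $D=D(n)\ge n$ such that $\int_MI_{\tilde q}\,dm\le D/(2s)$. The construction can therefore be iterated.

To start it, we use the classical Li--Yau estimate \cite{LY}
\begin{equation}
\frac{|dp_s|^2}{p_s^2}-\frac{2\,\partial_sp_s}{p_s}\le\frac{2n}s+C(M,g).
\end{equation}
It implies $\int_MI_{p_s}\,dm\le n/s$ for all sufficiently small $s$.
We begin with $q=p_s$ at $s=2^{-j}t$, with $j$ large, and iterate $j$ times.
The losses in \eqref{loss} form a geometric series, whose sum is at most $C\theta(t)$ regardless of $j$.
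\end{proof}

From now on $a(t)=(4\pi t)^{-n/2}$. For a given profile we define
\begin{equation}
G_x(t)=\int_M\Phi\big(p_t(x,y),a(t)\big)\,dV(y)\qquad\text{and}\qquad G_{\mathrm{Euc}}=\int_{\R^n}e_1(z)\,\varphi(|z|^2/4)\,dz .
\end{equation}

\begin{proposition}\label{prop:G}
If $\kappa t\le1$, then $\int_M(G_x(t)-G_{\mathrm{Euc}})_+\,dm(x)\le C\theta(t)$.
\end{proposition}

\begin{proof}
By the short time asymptotics of the heat kernel, $G_x(t)\to G_{\mathrm{Euc}}$ as $t\to0$. Also $0\le G_x\le1$.
After summing over dyadic times, it therefore suffices to show that
\begin{equation}\label{dyadic}
\int_M\big(G_x(2t)-G_x(t)\big)_+\,dm(x)\le C\theta,\qquad\theta=\theta(2t),
\end{equation}
whenever $2\kappa t\le1$.

Let $\Lambda=\theta^{-2n-2}$ and $s=\theta t/2$, and let $q\le p_s$ be the family of Proposition \ref{prop:regular} at time $s$.
We write $q=q^\flat+q^\sharp$, where $q^\flat$ is the sum of the layers with $A^k\le\Lambda a(t)$.
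Then $q^\flat\le\Lambda a(t)$.

Let $\tau\in\{t,2t\}$.
Since $\int_MI_q\,dm\le C/s\le C/(\theta^2(\tau-s))$, Lemma \ref{lem:layers} gives
\begin{equation}
\av{\min\{P_{\tau-s}q^\sharp,a(\tau)\}}\le\sum_k\av{\min\{P_{\tau-s}q^k,A^k/\Lambda\}}\le C\theta .
\end{equation}
Furthermore, $p_\tau=P_{\tau-s}q^\flat+P_{\tau-s}q^\sharp+P_{\tau-s}(p_s-q)$, where $\av{p_s-q}\le C\theta$, and we have $|\log(a(\tau-s)/a(\tau))|\le C\theta$.
Hence \eqref{Phi} implies
\begin{equation}
\av{\big|\Phi(p_\tau,a(\tau))-\Phi(P_{\tau-s}q^\flat,a(\tau-s))\big|}\le C\theta .
\end{equation}
Finally, we apply \eqref{monotone} to $q^\flat\le2^{n/2}\Lambda a(2t-s)$ with $t_1=t-s$ and $t_2=2t-s$.
As $dm(y)\,dV(x)=dV(y)\,dm(x)$, this proves \eqref{dyadic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heat}]
Choose $0=b_0<b_1<\dots<b_J$ such that, under the measure $e_1\,dz$, the function $|z|^2/4$ lies in each of the intervals $[b_j,b_{j+1}]$ and $[b_J,\infty)$ with probability at most $\varepsilon/4$.
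Take profiles with $\mathbf 1_{[b_{j+1},\infty)}\le\varphi_j\le\mathbf 1_{(b_j,\infty)}$, and let $\kappa=2\delta/t$.
If $\delta$ is small, Proposition \ref{prop:G} shows that, outside a set of volume $\varepsilon|M|$, we have $G_x(t)\le G_{\mathrm{Euc}}+\varepsilon/2$ for all of these profiles.
For such $x$ and every $b\in\R$, the set $\{\log(a(t)/p_t(x,\cdot))>b\}$ has $p_t(x,\cdot)\,dV$-measure at most $\int_{\{|z|^2/4>b\}}e_1\,dz+\varepsilon$.
This is the claim.
\end{proof}


\section{Proofs of Theorem \ref{thm:bishop} and Theorem \ref{thm:spectral}}

We first use the cone over $M$ to cover most of $M$ by almost constant functions with small support.

\begin{proposition}\label{prop:cover}
For every $\varepsilon>0$ there is $c=c(n,\varepsilon)>0$ with the following property.
For every $\eta>0$ there is $\delta=\delta(n,\varepsilon,\eta)>0$ such that if $\mathcal D(M)\le\delta$, then there are a finite measure space $(\mathcal L,\mu)$ and jointly measurable functions $u_\ell\in W^{1,2}(M,[0,1])$ satisfying
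\begin{enumerate}
\item $|\{u_\ell>0\}|\le|S^n|+\varepsilon/2$ for every $\ell$,
\item $\mu\{\ell:u_\ell(x)>0\}\le2$ for every $x\in M$,
\item $\mu\{\ell:u_\ell(x)=1\}\ge c$ for all $x$ outside a set of volume $\eta|M|$,
\item $\int_{\mathcal L}\|du_\ell\|_2^2\,d\mu\le\eta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $\lambda>0$ with $e^{3\lambda}\le\min\{2,1+\varepsilon/(2|S^n|)\}$.
In this proof $e_t$, $a(t)$, and $G_{\mathrm{Euc}}$ refer to dimension $n+1$.
Fix a profile and define $c_1>0$ by
\begin{equation}
\int_{\R^{n+1}}e_1(z)\,\varphi(|z|^2/4+\lambda)\,dz=G_{\mathrm{Euc}}+4c_1 .
\end{equation}
We will choose $t\ge2$ large, and then $\delta<1$ small.

\emph{The cone.}
Let $\psi$ be a smooth, positive, even function on the circle $\R/(2t+2)\Z$ with $|\psi'|\le1$, such that $\psi(r)=r$ on $[\delta,t]$, $\psi$ is convex on $[-\delta,\delta]$, and $\psi$ is concave on $[t,t+2]$.
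Let $N$ be the product of this circle with $M$, with the metric $dr^2+\psi^2g$.
Its Ricci tensor is
\begin{equation}
\Ric_N=-n\frac{\psi''}\psi\,dr^2+\Ric_g-\big((n-1)\psi'^2+\psi\psi''\big)g .
\end{equation}
Consequently $(\rho_N)_-\le\psi^{-2}(n-1-\rho)_++n(\psi'')_+/\psi$, and
\begin{equation}
\int_N(\rho_N)_-\,dV_N\le\Big(\delta\int\psi^{n-2}\,dr+2n\delta^{n-1}\Big)|M|\le C\delta|N| .
\end{equation}
So Section \ref{S:scales} applies to $N$ with $\kappa=2C\delta$.

Let $p_t$ be the heat kernel of $N$, and let $q_y\le p_t(y,\cdot)$, $y\in N$, be the family of Proposition \ref{prop:regular}.
The ratio $|N|/|M|$ is bounded in terms of $n$ and $t$.
By Proposition \ref{prop:regular}, Proposition \ref{prop:G}, and Fubini's theorem, there is $r\in[1,2]$ such that almost every $\sqrt{q_y}$ restricts to a $W^{1,2}$ function on $\{r\}\times M$, and
\begin{equation}\label{slice}
\int_{\{r\}\times M}\Big[(G_{(r,x)}(t)-G_{\mathrm{Euc}})_++\Big(I_q-\frac Ct\Big)_++\int_N\big(p_t(y,\cdot)-q_y\big)\,dV_N(y)\Big]\,dm(x)\le o(1).
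\end{equation}
Here $o(1)$ depends only on $n,t,\delta$, and tends to $0$ as $\delta\to0$ with $t$ fixed.

For $x\in M$ and $y\in N$, set
\begin{equation}
k(y)=\int_Mp_t\big(y,(r,x')\big)\,dV(x'),\qquad\bar z_y(x)=\frac{|S^n|\,p_t(y,(r,x))}{k(y)},\qquad z_y(x)=\frac{|S^n|\,q_y(r,x)}{k(y)},
\end{equation}
and let $d\mu_0=k\,dV_N/|S^n|$. Then
\begin{equation}\label{marginals}
z_y\le\bar z_y,\qquad\int_M\bar z_y\,dV=|S^n|,\qquad\int_N\bar z_y(x)\,d\mu_0(y)=1 .
\end{equation}

\emph{The radial part.}
Functions of the circle variable are preserved by the heat flow of $N$.
Hence $k(y)$ depends only on the circle coordinate $r'$ of $y$.
For every $x$, the image of the probability measure $p_t((r,x),y)\,dV_N(y)$ on the circle is $k\psi^n\,dr'$.
This is the law at time $t$ of the diffusion with generator $\psi^{-n}\partial_{r'}(\psi^n\partial_{r'})$ started at $r$.

Until it leaves $(\delta,t)$, this diffusion is the norm of a Brownian motion in $\R^{n+1}$.
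The probability that it leaves before time $t$ is at most $\delta^{n-1}+C/t$.
Moving the starting point to the origin changes the Gaussian law by at most $Ct^{-1/2}$ in total variation.
Thus $k\psi^n\,dr'$ is within $C(t^{-1/2}+\delta)$ of $|S^n|e_t(r')r'^n\,dr'$ in total variation.
For $t$ large and $\delta$ small, \eqref{Phi} gives
\begin{equation}
\int_Np_t\big((r,x),y\big)\,\varphi\Big(\log\frac{|S^n|a(t)}{k(y)}+\lambda\Big)\,dV_N(y)=\int\Phi\big(k,e^\lambda|S^n|a(t)\big)\,\psi^n\,dr'\ge G_{\mathrm{Euc}}+3c_1 .
\end{equation}
Where $\bar z_y(x)\le e^{-\lambda}$, the argument of $\varphi$ on the left is at most $\log(a(t)/p_t)$.
So the left hand side is at most $G_{(r,x)}(t)+\int_{\{\bar z_y(x)>e^{-\lambda}\}}\bar z_y(x)\,d\mu_0$.
In view of \eqref{slice}, for $\delta$ small and all $x$ outside a set of volume $\eta|M|$,
\begin{equation}\label{positive}
\int_{\{\bar z_y(x)>e^{-\lambda}\}}\bar z_y(x)\,d\mu_0\ge2c_1\qquad\text{and}\qquad\int_N(\bar z_y-z_y)(x)\,d\mu_0\le\frac{c_1\lambda}2 .
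\end{equation}

\emph{The cover.}
Let $\chi$ be $0$ on $[0,e^{-3\lambda}]$, $1$ on $[e^{-2\lambda},\infty)$, and linear in between.
For $y\in N$ and $s\ge1$, put
\begin{equation}
u_{y,s}=\chi(z_y/s),\qquad d\mu=d\mu_0\,ds .
\end{equation}
Since $\bar z$ is bounded, these functions vanish for large $s$, and we discard such indices to make $\mu$ finite.
Properties (1) and (2) follow from \eqref{marginals}.
If \eqref{positive} holds at $x$, then
\begin{equation}
\mu\{u_{y,s}(x)=1\}=\int_N(e^{2\lambda}z_y(x)-1)_+\,d\mu_0\ge\int_N(e^{2\lambda}\bar z_y(x)-1)_+\,d\mu_0-c_1\lambda\ge c_1\lambda,
\end{equation}
because $e^{2\lambda}\bar z-1\ge\lambda\bar z$ for $\bar z>e^{-\lambda}$.
This is (3) with $c=c_1\lambda$.

Finally, $du_{y,s}$ vanishes unless $z_y\le s\le2z_y$, so $\int|du_{y,s}|^2\,ds\le C(\lambda)|d\sqrt{z_y}|^2$.
Moreover, $\int|d\sqrt{z_y}|_g^2\,d\mu_0\le4I_q$.
By \eqref{slice}, the integral in (4) is at most $C(n,\lambda)(t^{-1}+o(1))$.
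This is less than $\eta$ for $t$ large and $\delta$ small.
\end{proof}

\begin{proposition}\label{prop:zeta}
For every $\varepsilon>0$ there is $\delta=\delta(n,\varepsilon)>0$ such that if $\mathcal D(M)\le\delta$, then there is a Lipschitz function $\zeta:M\to[0,1]$ with
\begin{equation}
m\{\zeta<1\}+\|d\zeta\|_2^2\le\varepsilon,
\end{equation}
for which every component of $\{\zeta>0\}$ has volume at most $|S^n|+\varepsilon$.
\end{proposition}

\begin{proof}
Take the functions of Proposition \ref{prop:cover}, and select finitely many of them, $u_1,\dots,u_J$, by a Poisson process on $\mathcal L$ with intensity $K\mu$.
The three quantities
\begin{equation}
m\Big(M\setminus\bigcup_j\{u_j=1\}\Big),\qquad\sum_jm\{u_j>0\},\qquad\sum_j\|du_j\|_2^2
\end{equation}
have expectations at most $\eta+e^{-Kc}$, $2K$, and $K\eta$.
By Markov's inequality, there is a sample for which none of them exceeds four times its bound.
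Approximating in $W^{1,2}$, we obtain smooth functions $v_j$ with $|\{v_j>\frac14\}|\le|S^n|+\varepsilon$ and
\begin{equation}
m\Big(M\setminus\bigcup_j\{v_j>\tfrac34\}\Big)\le5(\eta+e^{-Kc}),\quad\sum_jm\{v_j>\tfrac14\}\le9K,\quad\sum_j\|dv_j\|_2^2\le5K\eta .
\end{equation}

Let $0<\tau<\frac1{12}$.
By averaging, there is $s\in[\frac13,\frac23]$ with $\sum_jm\{|v_j-s|<\tau\}\le54K\tau$.
Define
\begin{equation}\zeta=\min\Big\{1,\ \min_j\frac{|v_j-s|}\tau\Big\}\quad\text{on }\bigcup_j\{v_j>s\},
\end{equation}
and $\zeta=0$ elsewhere.
This function is Lipschitz and vanishes on each $\{v_j=s\}$.
Hence every component of $\{\zeta>0\}$ lies in a single set $\{v_j>s\}$. Furthermore,
\begin{equation}
m\{\zeta<1\}+\|d\zeta\|_2^2\le5(\eta+e^{-Kc})+54K\tau+5K\eta\tau^{-2}.
\end{equation}
Since $c$ does not depend on $\eta$, we can choose first $K$, then $\tau$, and then $\eta$ to make this at most $\varepsilon$.
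\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bishop}]
Apply Proposition \ref{prop:zeta} with some $\varepsilon_1\le\varepsilon$.
Let $\tilde\zeta$ be smooth with $|\tilde\zeta-\zeta|<\frac14$ and $\|d\tilde\zeta\|_1<2\sqrt{\varepsilon_1}$.
By the coarea formula and Sard's theorem, $\tilde\zeta$ has a regular value $s\in(\frac14,\frac34)$ with $|\{\tilde\zeta=s\}|\le4\sqrt{\varepsilon_1}|M|$.
Put $\mathcal G=\{\tilde\zeta>s\}$ and $\mathcal B=M\setminus\mathcal G$.
Then $\mathcal G\subset\{\zeta>0\}$ and $\mathcal B\subset\{\zeta<1\}$, so it suffices to require $\varepsilon_1+4\sqrt{\varepsilon_1}\le\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
Again apply Proposition \ref{prop:zeta} with a small $\varepsilon_1$.
Let $\zeta_i$ be the restrictions of $\zeta$ to the components of $\{\zeta>0\}$, extended by zero.
Those with Rayleigh quotient greater than $\sqrt{\varepsilon_1}$ contribute at most $\sqrt{\varepsilon_1}|M|$ to $\int_M\zeta^2\,dV\ge(1-\varepsilon_1)|M|$.
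Each of the others contributes at most $|S^n|+\varepsilon_1$, so their number is at least
\begin{equation}
\frac{(1-\varepsilon_1-\sqrt{\varepsilon_1})|M|}{|S^n|+\varepsilon_1}.
\end{equation}
They are orthogonal both in $L^2$ and for the Dirichlet form, and the min-max principle completes the proof.
\end{proof}


\section{Proof of Theorem \ref{thm:myers}}

We use a smooth version of M.~Gromov's $\mu$-bubbles \cite{Gromov}.
Graphs of prescribed mean curvature play a similar role in scalar curvature geometry \cite{SY}, and a tangent prescription like the one below appears in \cite{OpenAI}.

\begin{proof}[Proof of Theorem \ref{thm:myers}]
We may assume that $A$ and $B$ are nonempty.
Smoothing the distance to $A$, we find a smooth function $F$ with $|\nabla F|\le1$, $F\le0$ on $A$, and $F\ge\pi+\varepsilon/2$ on $B$.

Choose $\eta\in(0,\frac12)$ with $\frac{\pi}{2(1-\eta)}\le\frac\pi2+\frac\varepsilon{16}$, and let $Y=32/\varepsilon^2$.
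Let $\beta$ be smooth, even, and bounded, with $0\le\beta(y)\le y^2$ and $\beta(y)=y^2$ for $|y|\le Y$.
Define $h:\R\to\R$ by
\begin{equation}
h'=(1-\eta)\Big(n-1+\frac{\beta(h)}{n-1}\Big),\qquad h(0)=0 .
\end{equation}
Then $h(s)=(n-1)\tan((1-\eta)s)$ as long as $|h|\le Y$. Hence $|h(s)|\ge Y$ for $|s|\ge\frac\pi2+\frac\varepsilon{16}$.
For $\tau>0$, Proposition \ref{prop:pde} gives a smooth solution of
\begin{equation}
\dv X=h(u-F),\qquad X=\frac{\nabla u}{\sqrt{\tau^2+|\nabla u|^2}} .
\end{equation}

Let $\chi$ be the odd function which is $0$ on $[0,\frac\pi2+\frac\varepsilon{16}]$, $1$ on $[\frac\pi2+\frac\varepsilon8,\infty)$, and linear in between.
Testing the equation with $\chi(u-F)$ yields
\begin{equation}
Y\,m\Big\{|u-F|\ge\frac\pi2+\frac\varepsilon8\Big\}\le-\int_M\chi'\,\langle X,\nabla u-\nabla F\rangle\,dm\le\frac{16}\varepsilon .
\end{equation}
Thus, outside a set of volume $\frac\varepsilon2|M|$, we have $u<\frac\pi2+\frac\varepsilon8$ on $A$ and $u>\frac\pi2+\frac{3\varepsilon}8$ on $B$.
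If $\|\nabla u\|_1<\varepsilon^2/8$, the coarea formula gives a regular value $s$ between these two numbers with $|\{u=s\}|\le\frac\varepsilon2|M|$, and $\Omega=\{u<s\}$ is the desired set.

It remains to bound $\|\nabla u\|_1$.
Let $k\ge1$ be an integer, and let $T$ and $e=X/|X|$ be as in Appendix \ref{appendix}.
Integrating $\dv(|X|^{2k}\nabla_XX)$ and using \eqref{bochner} and \eqref{T}, we obtain
\begin{equation}\label{weighted}
0=\int_M|X|^{2k}\Big[|T|^2+2k|Te|^2+h'\langle X,\nabla u-\nabla F\rangle+\Ric(X,X)\Big]\,dm .
\end{equation}
Put $x=\langle Te,e\rangle$. Since $\tr T=h$, for large $k$ we have
\begin{equation}
|T|^2+2k|Te|^2\ge(2k+1)x^2+\frac{(h-x)^2}{n-1}\ge\frac{(1-\eta)h^2}{n-1}\ge h'-(1-\eta)(n-1).
\end{equation}
So the bracket in \eqref{weighted} is at least
\begin{equation}
\frac{n-1}2|X||\nabla u|+(n-1)\big(|X|^2-1+\eta\big)-(n-1-\rho)_+ .
\end{equation}
As $|X|^{2k}(|X|^2-1+\eta)\ge-(1-\eta)^k$, it follows that
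\begin{equation}
\int_M|X|^{2k+1}|\nabla u|\,dm\le2\delta+2(1-\eta)^k .
\end{equation}
Where $|X|^{2k+1}\le\frac12$, we have $|\nabla u|\le C(k)\tau$.
Therefore $\|\nabla u\|_1\le4\delta+4(1-\eta)^k+C(k)\tau$.
We finish by choosing $k$ large, and then $\tau$ and $\delta$ small.
\end{proof}

\appendix

\section{A quasilinear equation and its Bochner formula}\label{appendix}

Let $b:[0,\infty)\to[0,\infty)$ be bounded with $b(0)=0$ and $b'>0$, and assume that the map $\xi\mapsto b(|\xi|)\xi/|\xi|$ is smooth.
Given a function $u$, put $X=b(|\nabla u|)\nabla u/|\nabla u|$, and let $\mathsf B$ be the derivative of this map at $\nabla u$.
Then $\mathsf B$ is symmetric and positive definite, and $\nabla X=\mathsf B\,\nabla^2u$ as endomorphisms.
Thus $\nabla X$ is conjugate by $\mathsf B^{1/2}$ to the symmetric endomorphism $T=\mathsf B^{1/2}(\nabla^2u)\mathsf B^{1/2}$.
Where $X\neq0$, the vector $e=X/|X|$ is an eigenvector of $\mathsf B$. Hence
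\begin{equation}\label{T}
\dv X=\tr T,\qquad\tr(\nabla X\circ\nabla X)=|T|^2,\qquad\langle(\nabla X\circ\nabla X)e,e\rangle=|Te|^2 .
\end{equation}
Commuting derivatives gives, for every vector field $Y$,
\begin{equation}\label{bochner}
\dv(\nabla_YX)=\tr(\nabla X\circ\nabla Y)+Y(\dv X)+\Ric(X,Y).
\end{equation}

\begin{proposition}\label{prop:pde}
Let $h:\R\to\R$ be smooth with $h(0)=0$ and $h'\ge c>0$, and let $F\in C^\infty(M)$.
Then $\dv X=h(u-F)$ has a smooth solution with $\min F\le u\le\max F$.
\end{proposition}

\begin{proof}
We use the continuity method, replacing $F$ by $sF$ for $s\in[0,1]$ and starting from $u=0$.
The linearization $v\mapsto\dv(\mathsf B\nabla v)-h'v$ is invertible.
The bound on $u$ follows from the maximum principle.
Taking $Y=\nabla u$ in \eqref{bochner}, we find at a maximum of $|\nabla u|^2$ that
\begin{equation}
0\ge\tfrac12\dv\big(\mathsf B\nabla|\nabla u|^2\big)\ge h'\big(|\nabla u|^2-s\langle\nabla F,\nabla u\rangle\big)+\Ric(X,\nabla u).
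\end{equation}
So $|\nabla u|\le\|\nabla F\|_\infty+c^{-1}\|b\|_\infty\|\Ric\|_\infty$, and the equation is uniformly elliptic along the path.
The H\"older estimate for the gradient \cite[Theorem 13.1]{GT} and Schauder theory now bound all derivatives of $u$.
\end{proof}

These derivative bounds depend on $(M,g)$. They are used only for existence.

\end{document}
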